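\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Weak solutions to collisional QHD]{An elementary construction of finite energy weak solutions in collisional Quantum Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

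\begin{document}

\begin{abstract}
We give a new proof of the theorem of Antonelli and Marcati on the existence of finite energy weak solutions to the collisional Quantum Hydrodynamics system in $\R^3$, for data generated by an arbitrary $H^1$ wave function. An explicit smoothing of the free Schr\"odinger flow solves the system up to a stress which dominates the vorticity. Two local perturbations remove a fixed fraction of this stress, and their iteration is a Cauchy sequence. No nonlinear Schr\"odinger theory, Strichartz estimate or local smoothing is needed, and the energy critical pressure is included. The proof also avoids the updating lemma of the original argument, which fails in the presence of a vortex. As in the original statement, the energy is finite at almost every time. No energy inequality is obtained.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the collisional Quantum Hydrodynamics (QHD) system in $\R^3$,
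\begin{equation}\label{eq:QHD}
\left\{\begin{array}{l}
\pa_t\rho+\diver J=0\\[2pt]
\pa_tJ+\diver\left(\frac{J\otimes J}{\rho}\right)+\nabla P(\rho)+\rho\nabla V+J
=\frac{\hbar^2}{2}\rho\nabla\left(\frac{\Delta\sqrt\rho}{\sqrt\rho}\right)\\[4pt]
-\Delta V=\rho,
\end{array}\right.
\end{equation}
together with the initial conditions
\begin{equation}\label{eq:IV}
\rho(0)=\rho_0,\qquad J(0)=J_0.
\end{equation}
Here $\rho$ is the charge density, $J$ the current, $V=(4\pi|x|)^{-1}*\rho$ the electric potential, and $P(\rho)=\frac{p-1}{p+1}\rho^{(p+1)/2}$ with $1\le p\le5$. Systems of this kind go back to Madelung \cite{M}. The collision term $J$ comes from the modeling of semiconductors.

Without collisions, solutions are obtained as moments of a solution to a Schr\"odinger--Poisson equation, see \cite{AM} and the alternative derivation in \cite{A}. For \eqref{eq:QHD}, Antonelli and Marcati \cite{AM} alternate the Schr\"odinger--Poisson flow with a step that damps the phase. They pass to the limit by polar factorization, Strichartz estimates, local smoothing and a compactness theorem of Aubin--Lions type. The damping step meets an obstruction at vortices, which is explained in Remark \ref{rem:gap}. The later works \cite{AMZ}, \cite{Z} treat the collisional system in one and two dimensions, for densities bounded away from zero.

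In method, the closest work to the present one is by Donatelli, Feireisl and Marcati \cite{DFM}. They solve the collisional system on the torus, for smooth data, by the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS}. They fix the density and add solenoidal oscillations to the current, and they do not impose the irrotationality condition \eqref{eq:irr} below. Here we need that condition, and the data have only finite energy.

The energy of \eqref{eq:QHD} is
\begin{equation}\label{eq:en}
E(t)=\int_{\R^3}\frac{\hbar^2}{2}|\nabla\sqrt\rho|^2+\frac12|\Lambda|^2+\frac{2}{p+1}\rho^{\frac{p+1}{2}}+\frac12|\nabla V|^2\de x,
\end{equation}
where $J=\sqrt\rho\Lambda$. We use the notion of solution of \cite{AM}.

\begin{defn}\label{def:weak}
Let $\sqrt\rho\in L^2_{loc}([0,T);H^1_{loc})$ and $\Lambda\in L^2_{loc}([0,T);L^2_{loc})$. The pair $(\rho,J)=((\sqrt\rho)^2,\sqrt\rho\Lambda)$ is a \emph{weak solution} of \eqref{eq:QHD}, \eqref{eq:IV} when
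\begin{equation}\label{eq:w1}
\int_0^T\!\!\int_{\R^3}\rho\,\pa_t\eta+J\cdot\nabla\eta\de x\de t+\int_{\R^3}\rho_0\eta(0)\de x=0,
\end{equation}
\begin{multline}\label{eq:w2}
\int_0^T\!\!\int_{\R^3}J\cdot\pa_t\zeta+\left(\Lambda\otimes\Lambda+\hbar^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho\right):\nabla\zeta+P(\rho)\diver\zeta\\
-(\rho\nabla V+J)\cdot\zeta-\frac{\hbar^2}{4}\rho\,\Delta\diver\zeta\de x\de t+\int_{\R^3}J_0\cdot\zeta(0)\de x=0
\end{multline}
for all scalar $\eta$ and vector valued $\zeta$ in $C_0^\infty([0,T)\times\R^3)$, and the \emph{generalized irrotationality condition}
\begin{equation}\label{eq:irr}
\nabla\wedge J=2\nabla\sqrt\rho\wedge\Lambda
\end{equation}
is satisfied in $\mathcal D'(\R^3)$ for almost every $t$. It is a \emph{finite energy weak solution} when, in addition, $E(t)<\infty$ for almost every $t$.
\end{defn}

\begin{thm}[Main Theorem]\label{thm:main}
Let $1\le p\le5$, $0<T<\infty$ and $\psi_0\in H^1(\R^3)$. The problem \eqref{eq:QHD}, \eqref{eq:IV} with
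\[
\rho_0=|\psi_0|^2,\qquad J_0=\hbar\im(\overline{\psi_0}\nabla\psi_0)
\]
has a finite energy weak solution in $[0,T)\times\R^3$. Moreover $\rho\in C([0,T];L^1\cap L^3)$, the mass is conserved, and $\rho>0$ almost everywhere unless $\psi_0=0$.
\end{thm}

\begin{rem}
The first assertion is the Main Theorem of \cite{AM}, including the endpoint $p=5$, which the estimates there do not reach. That statement contains no energy inequality, although the scheme of \cite{AM} is designed to satisfy a discrete one. Our construction gives none. The energy density is integrable in space-time against the weight $(1+|x|^2)^{-2}$, but we do not claim that $E(t)$ is bounded or integrable in time. We do not consider the doping profiles and other collision terms discussed as extensions in \cite{AM}.
\end{rem}

\begin{rem}\label{rem:gap}
There is a reason for leaving the scheme of \cite{AM} rather than shortening it. The last lemma in Section 3 of the arXiv text asserts the following: for $\psi\in H^1$ and arbitrary small $\tau,\eps>0$, some $\tilde\psi\in H^1$ has $|\tilde\psi|=|\psi|$ and $\|\tilde\Lambda-(1-\tau)\Lambda\|_{L^2}\le\eps$. This contradicts the well known quantization of circulation (see \cite{Wa}).

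Indeed, take $\psi=(x_1+ix_2)e^{-|x|^2}$. On the set $\{1<x_1^2+x_2^2<2,\ |x_3|<1\}$ the function $\tilde\psi/|\psi|$ belongs to $H^1$ and has modulus one. Hence on almost every horizontal circle about the axis in this set, the circulation of $\tilde\Lambda/|\psi|$ lies in $2\pi\hbar\Z$. The circulation of $(1-\tau)\Lambda/|\psi|$ is $2\pi\hbar(1-\tau)$. Integrating over the circles gives $\|\tilde\Lambda-(1-\tau)\Lambda\|_{L^2}\ge c\hbar\tau$ for $\tau\le\frac12$, with an absolute $c>0$. The function $\sqrt\rho\,e^{i(1-\tau)\theta}$ used in \cite{AM} jumps across the branch cut of the phase $\theta$. We know of no repair in the literature, and we use no result of \cite{AM}.
\end{rem}

The proof rests on one inequality. We allow a vorticity $\Omega=\rho\,\nabla\wedge(J/\rho)$ and an extra stress $R$ in the momentum equation, subject to $R>\frac\hbar2|\Omega|I$ (Section \ref{s:sub}). Such a \emph{subsolution} can be written down for all data (Section \ref{s:first}). Its stress can be reduced by a fixed factor while the inequality is kept (Section \ref{s:local}). When this is iterated, $R$ tends to zero and takes $\Omega$ with it (Section \ref{s:conv}).

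Several ideas are borrowed. Subsolutions come from \cite{DS}, and Wiedemann \cite{Wi} used an artificially smoothed one to solve the Euler equations for all $L^2$ data. Demmel and Wiedemann \cite{DW} use, again for Euler, a time dependent mollification, a perturbation along the top eigenvector of the stress, and a geometrically convergent iteration. Thin tubes and their concentration come from \cite{DaS}, \cite{MS} (see also \cite{BV}), and concentration in time from \cite{CL}. The logarithmic profile of our filaments follows the corrector of Cioranescu and Murat \cite{CM}. What we believe to be new is the inequality above, together with the two perturbations that preserve it.

\section{Preliminaries and Notations}

\subsection{Notations}
If $\psi_0=0$ the zero solution will do, so we assume $\psi_0\ne0$. With $L=\sqrt{\hbar/2}$, the functions $\rho(t,Lx)$, $L^{-1}J(t,Lx)$, $L^{-2}V(t,Lx)$ solve the same problem with $\hbar=2$, pressure $L^{-2}P$ and wave function $\psi_0(Lx)$. From now on, therefore,
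\[
\hbar=2,\qquad P(\rho)=c_P\,\rho^{(p+1)/2},\quad c_P\ge0 .
\]
We set
\begin{gather*}
D=(0,T)\times\R^3,\qquad X=C([0,T];L^1\cap L^3(\R^3)),\\
\omega(x)=(1+|x|^2)^{-2},\qquad \mathrm d\mu=\omega\de x\de t .
\end{gather*}
The measure $\mu$ is finite on $D$. Since $1\le\frac{p+1}2\le3$ and $\|\nabla V\|_{L^2}\lesssim\|\rho\|_{L^{6/5}}$, the quantities $P(\rho)$, $|\nabla V|^2$ and $\rho\nabla V$ belong to $C([0,T];L^1)$ and depend continuously on $0\le\rho\in X$.

Symmetric matrices are ordered as quadratic forms, and $|R|$ is the operator norm. For a symmetric matrix $R$ and a vector $\Omega$ we put
\[
m(R,\Omega)=\lambda_{\min}(R)-|\Omega| .
\]
This function is continuous, positively homogeneous and superadditive, and $m(R,\Omega)\ge-|R|-|\Omega|$.

\subsection{Schr\"odinger and heat equations}
Let $\psi(t)=e^{it\Delta}\psi_0$ and $j=2\im(\overline\psi\nabla\psi)$. Then $\psi\in C(\R;H^1)$ and, in distributions,
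\begin{equation}\label{eq:free}
\pa_t|\psi|^2+\diver j=0,\qquad
\pa_tj+4\diver\re(\nabla\overline\psi\otimes\nabla\psi)=\nabla\Delta|\psi|^2 .
\end{equation}
This is a direct computation for Schwartz data. It extends by density, because $e^{it\Delta}$ is an isometry of $H^1$. The heat kernel $\gamma_\tau(x)=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$ satisfies
\begin{equation}\label{eq:heat}
\gamma_\tau+\sqrt\tau\,|\nabla\gamma_\tau|\lesssim\gamma_{2\tau}.
\end{equation}

\subsection{Elliptic tools}\label{ss:ell}
Given a disc $\cO\subset\R^2$, fix $\vartheta\in C_0^\infty(\R^2)$ equal to $1$ near $\overline\cO$, and let $\cN F=\frac1{2\pi}\log|\cdot|*(\vartheta F)$. If $F$ is smooth, so is $\cN F$, and $\Delta\cN F=F$ near $\overline\cO$. By the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}, $\cN$ maps $W^{k,q}_{loc}$ continuously into $W^{k+2,q}_{loc}$ for $k\ge0$ and $1<q<\infty$. Since $W^{1,q}(\cO)$ embeds compactly in $C(\overline\cO)$ for $q>2$, we have
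\begin{align}
F_n\to0\text{ in }L^8_{loc}&\quad\Longrightarrow\quad\cN F_n\to0\text{ in }W^{2,8}_{loc}\text{ and in }C^1(\overline\cO),\label{eq:ell1}\\
w_n\rightharpoonup0\text{ in }L^4_{loc}&\quad\Longrightarrow\quad\cN^2w_n\to0\text{ in }C^3(\overline\cO).\label{eq:ell2}
\end{align}
We also use the $\Z^2$-periodic Green function $\cG$, normalized so that $\cG\le0$. Off $\Z^2$ it is smooth and $\Delta\cG=-1$. Near each $l\in\Z^2$ it differs from $\frac1{2\pi}\log|y-l|$ by a smooth function.

\section{Subsolutions: definitions and consistency}\label{s:sub}

To a pair $(\rho,J)$ with $\rho>0$ we associate
\begin{gather*}
W=\frac{(J,\nabla\rho)}{\sqrt\rho}=(\Lambda,2\nabla\sqrt\rho),\qquad
\Omega=\nabla\wedge J-\frac{\nabla\rho\wedge J}{\rho},\\
S=\frac{J\otimes J+\nabla\rho\otimes\nabla\rho}{\rho}+\Big(P(\rho)+\frac12|\nabla V|^2\Big)I-\nabla V\otimes\nabla V .
\end{gather*}
Condition \eqref{eq:irr} reads $\Omega=0$. The terms of $S$ which contain $V$ have divergence $\rho\nabla V$, so \eqref{eq:QHD} is the case $R=0$ of
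\begin{equation}\label{eq:rel}
\pa_t\rho+\diver J=0,\qquad(\pa_t+1)J+\diver(S+R)=\nabla\Delta\rho .
\end{equation}

\begin{defn}
A \emph{relaxed solution} is a triple $(\rho,J,R)$, with $R$ symmetric, such that
\begin{itemize}
\item $\rho>0$ in $D$, and $\rho,\nabla\rho,J,\nabla J,\nabla V,R$ are continuous in $D$;
\item $\rho\in X$, $W\in L^2(\mu)$ and $R\in L^1(\mu)$;
\item \eqref{eq:rel} holds with data \eqref{eq:IV}; that is, \eqref{eq:w1} holds, and \eqref{eq:w2} holds with $R:\nabla\zeta$ added to the first integrand.
\end{itemize}
It is a \emph{subsolution} if $m(R,\Omega)>0$ in $D$. We write
\begin{equation}\label{eq:cE}
\cE=\tr(S+R)=|W|^2+\tr R+3P(\rho)+\tfrac12|\nabla V|^2 .
\end{equation}
\end{defn}

For a subsolution, $|\Omega|\le|R|\le\tr R$ and $|W|^2\le\cE$.

\begin{lemma}[Consistency]\label{lem:cons}
Let $(\rho^k,J^k,R^k)$ be relaxed solutions with $\rho^k\to\rho$ in $X$, $W^k\to W$ in $L^2(\mu)$ and $R^k\to R$ in $L^1(\mu)$. Then $W=(\Lambda,2\nabla\sqrt\rho)$ for some $\Lambda$, and \eqref{eq:w1}, \eqref{eq:w2} hold with $J=\sqrt\rho\Lambda$ and the added term $R:\nabla\zeta$. If the triples are subsolutions and $R=0$, then $(\rho,J)$ is a weak solution.
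\end{lemma}

\begin{proof}
We have $\sqrt{\rho^k}\to\sqrt\rho$ in $L^2(D)$. This identifies $W$, and shows that every coefficient in \eqref{eq:w1}, \eqref{eq:w2} converges in $L^1(\mu)$. In the last case $\Omega^k\to0$ in $L^1(\mu)$ as well. Along a subsequence all these convergences hold, locally in $x$, for almost every fixed $t$. For such $t$ the identity $\nabla\wedge J^k-2\nabla\sqrt{\rho^k}\wedge\Lambda^k=\Omega^k$ becomes \eqref{eq:irr} in the limit.
\end{proof}

The system \eqref{eq:rel} is linear in $(\rho,J,S+R)$. All our perturbations are taken from the following family of its compactly supported solutions. Let $\cL=\pa_t^2+\pa_t+\Delta^2$.

\begin{lemma}\label{lem:mod}
Let $(\rho,J,R)$ be a relaxed solution, $\nu$ a unit vector and $\beta\in[0,1]$. Let $g,\phi\in C_0^\infty(D)$, with $\rho+\Delta g>0$. Put $Z=\nu\wedge\nabla g$ and
\[
\Sigma=\Delta\phi\;\nu\otimes\nu-\nu\otimes\nabla\pa_\nu\phi-\nabla\pa_\nu\phi\otimes\nu+\pa_\nu^2\phi\;I .
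\]
Then a new relaxed solution is given by
\begin{gather*}
\rho'=\rho+\Delta g,\qquad J'=J-\nabla\pa_tg+\beta\,\nu\wedge\nabla\Delta g,\\
R'=R-(S'-S)+(\cL g)I-\beta(\pa_t+1)(\nabla Z+\nabla Z^{\top})+\Sigma,
\end{gather*}
where $S'$ is associated with $(\rho',J')$. It satisfies $V'=V-g$ and
\begin{equation}\label{eq:dE}
\cE'-\cE=3\cL g+\Delta\phi+\pa_\nu^2\phi .
\end{equation}
In particular, nothing changes outside $\supp g\cup\supp\phi$.
\end{lemma}

\begin{proof}
Since $g$ has compact support, $V'=V-g$. We have $\diver\Sigma=0$ and $\diver Z=0$, and hence $\diver(\nabla Z+\nabla Z^\top)=\Delta Z=\nu\wedge\nabla\Delta g$. Substitution gives \eqref{eq:rel}, and taking traces gives \eqref{eq:dE}.
\end{proof}

\section{The first subsolution}\label{s:first}

We first solve \eqref{eq:rel} with an integrable stress, which falls short of the required inequality by at most a pressure depending on time alone. In this section constants may depend on $\psi_0$, $P$ and $T$.

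\begin{lemma}\label{lem:base}
There are a relaxed solution $(\rho,J,R)$ and a function $q(t)=Ct^{-2/3}$, $C>0$, such that $|W|^2,\Omega,R\in L^1(D)$ and $m(R,\Omega)>-q$ in $D$.
\end{lemma}

\begin{proof}
Let $u(t)=\psi(1-e^{-t})$, with $\psi$ as in \eqref{eq:free}, and let $\tau=t^{4/3}$. Define
\begin{equation}\label{eq:base}
\rho=\gamma_\tau*|u|^2,\qquad M=2e^{-t}\gamma_\tau*\im(\overline u\nabla u),\qquad J=M-\dot\tau\nabla\rho .
\end{equation}
Then $\rho\in X$ is positive in $D$, and the required continuity holds there. Since $\dot\tau(0)=0$, we have $(\rho,J)(t)\to(\rho_0,J_0)$ in $L^1$ as $t\to0$. With $Y=4\gamma_\tau*\re(\nabla\overline u\otimes\nabla u)$, the identities \eqref{eq:free} give
\[
\pa_t\rho=\dot\tau\Delta\rho-\diver M,\qquad
(\pa_t+1)M=\dot\tau\Delta M+e^{-2t}(\nabla\Delta\rho-\diver Y).
\]
Hence $\pa_t\rho+\diver J=0$ and $(\pa_t+1)J+\diver\Pi=\nabla\Delta\rho$, where
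\[
\Pi=e^{-2t}Y-\dot\tau(\nabla M+\nabla M^\top)+\big[(1-e^{-2t}+\dot\tau^2)\Delta\rho+(\ddot\tau+\dot\tau)\rho\big]I .
\]

Let $v=(4\pi|x|)^{-1}*|u|^2$ and
\[
h=\gamma_{2\tau}*\big(|\nabla u|^2+|u|^{p+1}+|\nabla v|^2+t^{-2/3}|u|^2\big)>0 .
\]
We claim that
\begin{equation}\label{eq:h}
|\Pi|+|S|+|\Omega|+|W|^2\le C_1h,\qquad\|h(t)\|_{W^{1,1}}\lesssim t^{-2/3}.
\end{equation}
By \eqref{eq:heat}, the terms of $\Pi$ containing $\nabla M$ or $\Delta\rho$ are bounded by a multiple of $t^{-1/3}\gamma_{2\tau}*(|u||\nabla u|)\le h$. For the other terms, note that $\ddot\tau+\dot\tau\lesssim t^{-2/3}$. The Cauchy--Schwarz inequality gives $|W|^2\lesssim\gamma_\tau*|\nabla u|^2$. The same bound holds for $\nabla\wedge J=2e^{-t}\gamma_\tau*\im(\nabla\overline u\wedge\nabla u)$, and so for $\Omega$. Jensen's inequality bounds $P(\rho)$ and $|\nabla V|^2$. This proves the first estimate. In the second one, let the derivative fall on $|u|^2\in L^\infty_tW^{1,1}_x$ in the last term of $h$, and on the kernel in the other three.

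It remains to dominate $hI$ by a divergence free stress. The kernel $N(x)=x\otimes x/|x|^4$ is divergence free in $\mathcal D'(\R^3)$, because in polar coordinates $\int N:\nabla\zeta\de x=-\int_{S^2}\nu\cdot\zeta(0)\de\nu=0$. Since $h(t,\cdot)$ vanishes at infinity,
\[
(N*|\nabla h|)(x)=\int_{S^2}\nu\otimes\nu\int_0^\infty|\nabla h|(x-r\nu)\de r\de\nu\ge\frac{4\pi}3h(x)I .
\]
Let $\tilde N$ be the convolution of $N$ with an even, compactly supported mollifier. Then $\tilde N$ is bounded. The difference $K=N-\tilde N$ is divergence free, and it is integrable, being $O(|x|^{-4})$ at infinity. Set
\[
R=\Pi-S+C_1K*|\nabla h| .
\]
This stress is continuous, belongs to $L^1(D)$ by \eqref{eq:h}, and satisfies \eqref{eq:rel}. Finally, as $\frac{4\pi}{3}>1$,
\[
m(R,\Omega)>-C_1\|\tilde N\|_{L^\infty}\|\nabla h(t)\|_{L^1}\ge-Ct^{-2/3}.\qedhere
\]
\end{proof}

The triple $(\rho,J,R+qI)$ is now a subsolution, but $qI$ is not integrable in $x$. We correct this by letting the pressure act at large distances only during a small set of times.

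\begin{prop}\label{prop:first}
There is a subsolution with $\int_{\R^3}\cE(t,x)\de x<\infty$ for almost every $t$.
\end{prop}

\begin{proof}
In the setting of Lemma \ref{lem:base}, the function $q_0=\max(0,-m(R,\Omega))$ is continuous, integrable on $D$, and smaller than $q$. Choose a smooth $q_1$ with $q_0<q_1<\min(q,q_0+\omega)$. Then $R^*=R+q_1I$ belongs to $L^1(D)$ and $m(R^*,\Omega)>0$. By a locally finite partition of unity,
\[
R+qI=R^*+\sum_{k\ge1}Q_kI,\qquad0\le Q_k\in C_0^\infty(D),\qquad\sum_k\int Q_k\de\mu<\infty .
\]

Let $\theta_k\ge0$ be smooth and $1$-periodic, with mean $1$ and with support of measure at most $2^{-k}$ in each period. Let $\Theta_k$ be periodic with $\Theta_k''=\theta_k-1$. Starting from $(\rho,J,R+qI)$, apply Lemma \ref{lem:mod} for $k=1,2,\dots$ in turn, with
\[
g=n_k^{-2}Q_k\,\Theta_k(n_kt),\qquad\beta=0,\qquad\phi=0 .
\]
The $k$-th step replaces $Q_k$ by $Q_k\theta_k(n_kt)$ in the stress. All other changes, in $\rho$, $W$, $\Omega$ and the stress, are $O(1/n_k)$ and supported in $\supp Q_k$. We include the last of these in $R^*$. Take the integer $n_k$ so large that
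\begin{itemize}
\item the inequalities $\rho>0$ and $m(R^*,\Omega)>0$ persist;
\item $\rho$, $W$, $R^*$ change by at most $2^{-k}$ in $X$, $L^2(D)$, $L^1(D)$ respectively;
\item $\int Q_k\theta_k(n_kt)\de\mu\le\int Q_k\de\mu+2^{-k}$.
\end{itemize}
Each compact subset of $D$ is affected by finitely many steps. By Lemma \ref{lem:cons}, the limit is a subsolution. Its stress is $R^*+\sum_kQ_k\theta_k(n_kt)I$, and $S,R^*\in L^1(D)$. The set of $t\in(0,T)$ where $\theta_k(n_kt)\ne0$ has measure at most $(T+1)2^{-k}$. By the Borel--Cantelli lemma, for almost every $t$ the sum has only finitely many nonzero terms.
\end{proof}

\section{Beams and filaments}\label{s:local}

We now turn a fixed part of the stress into energy. Where the vorticity is small we use thin beams of Schr\"odinger waves. Where it is large we gather it into thin filaments, along which the density is lowered.

\begin{prop}\label{prop:loc}
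There is an absolute constant $\kappa\in(0,1)$ with the following property. Let $(\rho,J,R)$ be a subsolution, let $z_0\in D$, and let $U\Subset D$ be any sufficiently small ball centered at $z_0$. Then there are subsolutions $(\rho_n,J_n,R_n)$, with $(\rho_n,J_n,R_n,V_n)=(\rho,J,R,V)$ outside a compact subset of $U$, such that
\begin{itemize}
\item[(a)] $\rho_n\to\rho$ in $X$ and $W_n\rightharpoonup W$ in $L^2(U)$;
\item[(b)] $\int\varphi\,(\cE_n-\cE)\de x\to0$ uniformly in $t$, for each $\varphi\in C^\infty(\R^3)$;
\item[(c)] $\liminf_n\int_U|W_n-W|^2\de x\de t\ge\kappa\int_U\tr R\de x\de t$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: choice of a direction.} Put $\bar\rho=\rho(z_0)$ and $c=\frac17\tr R(z_0)>0$. We choose a pair $A$ with $m(A)\ge0$ such that $m((R,\Omega)-cA)>0$ at $z_0$.

\emph{Case I: $|\Omega(z_0)|\le c$.} The largest eigenvalue of $R(z_0)$ exceeds $2c$. Let $\nu$ be a corresponding unit eigenvector, and take $A=(\nu\otimes\nu,0)$.

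\emph{Case II: $|\Omega(z_0)|>c$.} Let $\nu=\Omega(z_0)/|\Omega(z_0)|$. At $z_0$ we have $m(R-cI,\Omega-c\nu)=m(R,\Omega)>0$. So we may take $A=(I,\beta\nu)$ with $\beta<1$ close to $1$, and then $m(A)=1-\beta>0$.

By continuity and superadditivity there is $\delta>0$ such that, on every small $U$,
\begin{equation}\label{eq:margin}
m\big((R,\Omega)+sA\big)\ge\delta+(s+c)\,m(A)\qquad\text{for all }s\ge-c,
\end{equation}
and also $\bar\rho/2\le\rho\le2\bar\rho$ and $\tr R\le8c$. For (c) it is thus enough to bound the lower limit from below by an absolute multiple of $c|U|$.

Rotate the coordinates so that $\nu=(0,0,1)$, write $x=(y,x_3)$, and let $\cO$ be the projection of $U$ on the $y$-plane. Fix $\chi,\tilde\chi\in C_0^\infty(U;[0,1])$ with $\int\chi^4\ge|U|/2$ and $\tilde\chi=1$ on $\supp\chi$. Below, $o(1)$ means uniform convergence to zero on $U$, and $n$ is always large.

\medskip
\emph{Step 2: an auxiliary pressure.} Let $w_n(y)$ be smooth functions, to be chosen later, with $w_n\rightharpoonup0$ in $L^4_{loc}$. Apply Lemma \ref{lem:mod} with $g=\tilde\chi\,\cN^2w_n$, $\beta=0$, $\phi=0$. By \eqref{eq:ell2}, this changes $\rho,\nabla\rho,J,\nabla V,\Omega$ by $o(1)$, and it changes $R$ by $\tilde\chi w_nI+o(1)$. By \eqref{eq:dE} and integration by parts, its contribution to the integral in (b) tends to zero uniformly.

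We obtain $(\rho_n,J_n,R_n)$ by applying Lemma \ref{lem:mod} once more, to the resulting relaxed solution. The constants implied by $O(\cdot)$ below depend only on $c$, $\chi$ and bounds for $\rho^{\pm1},\nabla\rho,J,\nabla V$ on $U$. In particular they can be fixed before $w_n$ is chosen.

\medskip
\emph{Step 3: beams (Case I).} Let $B(y)\ge0$ be smooth and $\Z^2$-periodic, with $B^2$ of mean $1$. The mean $\bar B$ of $B$ is as small as we wish if $B$ has small support. Let $H$ be periodic with $\Delta H=B^2-1$. Set
\[
b=\chi^2B(ny),\qquad a=\tfrac12\sqrt{c\bar\rho},\qquad\lambda=n^3,\qquad\Phi=\lambda x_3-\lambda^2t,
\]
and apply Lemma \ref{lem:mod} with
\[
g=a\lambda^{-3}b\cos\Phi,\qquad\beta=0,\qquad\phi=cn^{-2}\chi^4H(ny).
\]
Then $\nabla g$ and $\Delta g$ are $o(1)$, so that $\rho_n\ge\bar\rho/4$, and
\begin{equation}\label{eq:beam}
\begin{aligned}
\nabla\pa_tg&=ab\cos\Phi\;\nu+o(1),&\qquad\cL g&=4a\,\pa_3b\,\sin\Phi+o(1),\\
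\nabla\Delta g&=ab\sin\Phi\;\nu+o(1),&\Sigma&=c(b^2-\chi^4)\,\nu\otimes\nu+o(1).
\end{aligned}
\end{equation}
In $\cL g$, the terms of order $\lambda$ coming from $\pa_t^2$ and from $\Delta^2$ have cancelled. Note that $b$ and $\pa_3b$ are $O(\tilde\chi B(ny))$.

The change in $S$ is $a^2b^2\rho_n^{-1}\nu\otimes\nu+O(b)+o(1)$. The change in $\Omega$ is $O(b)+o(1)$, because $J$ changes by a gradient and $\nu\wedge\nu=0$. Altogether
\[
(R_n,\Omega_n)=(R,\Omega)+sA+(\tilde\chi w_nI,0)+O(\tilde\chi B(ny))+o(1),
\]
where $s=(c-a^2/\rho_n)b^2-c\chi^4\ge-c$. By \eqref{eq:margin},
\[
m(R_n,\Omega_n)\ge\delta+\tilde\chi\big(w_n-C_0B(ny)\big)-o(1),
\]
with $C_0$ independent of $B$ and $w_n$. Choose $B$ with $C_0\bar B<\delta$, and $w_n=C_0(B(ny)-\bar B)$. Then we have subsolutions.

Statement (b) follows from \eqref{eq:dE} by integration by parts: $\phi=o(1)$, and $\pa_3^2b$ is bounded, so the main term of $\cL g$ in \eqref{eq:beam} contributes at most a constant times $\lambda^{-1}$. Finally
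\[
W_n-W=ab\rho^{-1/2}(-\cos\Phi\;\nu,\ \sin\Phi\;\nu)+o(1).
\]
This sequence is bounded, and it tends weakly to zero because of the oscillation in $x_3$. Moreover $\int_U|W_n-W|^2\to\int_Ua^2\chi^4/\rho\ge c|U|/16$. This gives (a) and (c).

\medskip
\emph{Step 4: filaments (Case II).} Define a smooth function $\sigma$ on $(-\infty,0]$ by
\[
\sigma(0)=0,\qquad\sigma'(\ell)=\tfrac18e^{-1/(1+\ell)}\ \text{ for }\ell>-1,\qquad\sigma'(\ell)=0\ \text{ for }\ell\le-1 .
\]
Then $|\sigma|\le\frac18$, $0\le\sigma'\le\frac18$ and $\sigma''\ge\sigma'\ge8(\sigma')^2$. Put
\[
\ell_n(y)=\frac{c}{\bar\rho\,n^2}\,\cG(ny),\qquad F_n=\bar\rho\,\sigma(\ell_n),\qquad\xi_n=\nabla F_n .
\]
The function $F_n$ is smooth, since it is constant near the poles of $\ell_n$. Off the poles $\Delta\ell_n=-c/\bar\rho$, and therefore
\begin{equation}\label{eq:F}
|F_n|\le\bar\rho/8,\qquad\Delta F_n\ge8|\xi_n|^2/\bar\rho-c .
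\end{equation}
By periodicity $\ell_n\to0$ in $W^{1,1}_{loc}$. Hence $F_n\to0$ in $L^8_{loc}$ and $\xi_n\to0$ in $L^1_{loc}$. On the other hand, let $\Psi''=(\sigma')^2$, with $\Psi=0$ on $(-\infty,-1]$. Then
\begin{equation}\label{eq:xi}
|\xi_n|^2=\bar\rho^{\,2}\Delta\big(\Psi(\ell_n)\big)+c\bar\rho\,\Psi'(\ell_n)\longrightarrow c\bar\rho\,\Psi'(0)\quad\text{in }\mathcal D'(\R^2),
\end{equation}
and $\Psi'(0)>0$ is an absolute constant. In particular $\xi_n$ is bounded in $L^2_{loc}$.

Let $G_n=\cN F_n$ and $r_n=|G_n|+|\nabla G_n|+|\nabla^2G_n|$. By \eqref{eq:ell1}, $r_n\to0$ in $L^8_{loc}$. Apply Lemma \ref{lem:mod} with $g=\chi^2G_n(y)$, $\phi=0$, and $\beta$ from Step 1. The function $f=\Delta g$ is $O(r_n)$, and it equals $\chi^2F_n+o(1)$. Thus $\bar\rho/4\le\rho_n\le3\bar\rho$ on $U$, and $\rho_n\to\rho$ in $X$. Since $G_n$ does not depend on $t$ or $x_3$, the Leibniz rule gives
\begin{gather*}
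\nabla f=\chi^2\xi_n+O(r_n),\qquad\nabla\pa_3f=O(\chi|\xi_n|+r_n),\\
\Delta f=\chi^2\Delta F_n+O(\chi|\xi_n|+r_n),
\end{gather*}
while $\nabla g$, $\nabla\pa_tg$, $(\pa_t^2+\pa_t)g$ and $(\pa_t+1)\nabla Z$ are $O(r_n)$. We also have
\[
\nabla\wedge(\nu\wedge\nabla f)=\Delta f\,\nu-\nabla\pa_3f,\qquad\xi_n\wedge(\nu\wedge\xi_n)=|\xi_n|^2\nu .
\]
Set $s=\chi^2\Delta F_n-\chi^4|\xi_n|^2/\rho_n$. Up to errors $O\big((\chi|\xi_n|+r_n)(1+r_n)\big)$, supported in $\supp\chi$, it follows that $\Omega$ changes by $s\beta\nu$ and that $R$ changes by
\[
\chi^2\Delta F_n\,I-\frac{\chi^4}{\rho_n}\Big(\xi_n\otimes\xi_n+\beta^2(\nu\wedge\xi_n)\otimes(\nu\wedge\xi_n)\Big)\ \ge\ sI .
\]
The inequality holds because $\xi_n$ and $\nu\wedge\xi_n$ are orthogonal and of equal length. By \eqref{eq:F}, $s+c\ge4\chi^2|\xi_n|^2/\bar\rho$. With $\eps=4(1-\beta)/\bar\rho$ and a constant $C_0$ independent of $w_n$, the bound \eqref{eq:margin} now yields
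\begin{gather*}
m(R_n,\Omega_n)\ge\delta+\tilde\chi(w_n-v_n)-o(1),\\
v_n(y):=\max_{0\le\alpha\le|\xi_n(y)|}\big[C_0(\alpha+r_n)(1+r_n)-\eps\alpha^2\big].
\end{gather*}
The continuous functions $v_n$ tend to zero locally in measure, because $\xi_n$ and $r_n$ do. They also satisfy $0\le v_n\le C(1+r_n^2)$. Hence $v_n\to0$ in $L^4_{loc}$. Choosing smooth $w_n$ with $|w_n-v_n|\le1/n$, we obtain subsolutions.

Statement (b) follows from \eqref{eq:dE}, since $g$, $\pa_tg$ and $\pa_t^2g$ are $o(1)$. Finally
\[
W_n-W=\rho_n^{-1/2}\chi^2(\beta\,\nu\wedge\xi_n,\ \xi_n)+O(r_n)+o(1).
\]
This is bounded in $L^2(U)$ and tends to zero in $L^1(U)$, which completes (a). By \eqref{eq:xi}, $\liminf_n\int_U|W_n-W|^2\ge\Psi'(0)\,c|U|/6$, which gives (c).
\end{proof}

\section{Iteration and convergence}\label{s:conv}

For a subsolution let $\cI=\int_D\tr R\de\mu$, which is positive and finite.

\begin{prop}\label{prop:step}
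For every subsolution $(\rho,J,R)$ and every $\eps\in(0,1)$ there is a subsolution $(\rho',J',R')$ such that
\begin{gather}
\cI'\le(1-\kappa/5)\,\cI,\qquad\|W'-W\|_{L^2(\mu)}^2\le2\cI,\qquad\|\rho'-\rho\|_X\le\eps,\label{eq:it1}\\
\sup_t\Big|\int(\cE'-\cE)\de x\Big|\le\eps,\qquad\mu\{\rho'<(1-\eps)\rho\}\le\eps .\label{eq:it2}
\end{gather}
\end{prop}

\begin{proof}
Consider the balls to which Proposition \ref{prop:loc} applies and on which $\sup\omega\le2\inf\omega$. By Vitali's covering theorem, finitely many disjoint ones carry at least half of $\cI$. Perturb in all of them at once; the perturbations have disjoint supports and do not interact. By (c), the resulting subsolutions satisfy
\[
\liminf_n\|W_n-W\|^2_{L^2(\mu)}\ge\kappa\cI/4 .
\]
By \eqref{eq:cE}, by (b) with $\varphi=\omega$, and by the convergence of $\rho_n$ in $X$, we have $\|W_n\|^2_{L^2(\mu)}+\cI_n\to\|W\|^2_{L^2(\mu)}+\cI$. Since $W_n\rightharpoonup W$, this means
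\[
\|W_n-W\|^2_{L^2(\mu)}+\cI_n\to\cI .
\]
Thus \eqref{eq:it1} holds for large $n$. So does \eqref{eq:it2}, by (b) with $\varphi=1$, and because $\rho_n\to\rho$ in measure while $\rho$ is bounded below on the balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\rho^1,J^1,R^1)$ be the subsolution of Proposition \ref{prop:first}. Obtain $(\rho^{k+1},J^{k+1},R^{k+1})$ from $(\rho^k,J^k,R^k)$ by Proposition \ref{prop:step} with $\eps=2^{-k}$. By \eqref{eq:it1}, $R^k\to0$ geometrically in $L^1(\mu)$, and the sequences $W^k$ and $\rho^k$ are Cauchy in $L^2(\mu)$ and in $X$ respectively. By Lemma \ref{lem:cons}, the limit $(\rho,J)$ is a weak solution.

Along a subsequence $W^k\to W$ almost everywhere. By Fatou's lemma and \eqref{eq:it2}, for almost every $t$,
\[
\int|\Lambda|^2+4|\nabla\sqrt\rho|^2\de x\le\sup_k\int\cE^k\de x\le\int\cE^1\de x+1<\infty .
\]
The other two terms of \eqref{eq:en} are bounded, because $\rho\in X$. So the solution has finite energy.

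The density in \eqref{eq:base} has constant mass, and we have only added terms $\Delta g$ with $g$ of compact support. Hence the mass is conserved. Finally, by \eqref{eq:it2} and the Borel--Cantelli lemma, at almost every point $\rho^{k+1}\ge(1-2^{-k})\rho^k$ for all large $k$. Therefore $\rho>0$ almost everywhere.
\end{proof}

\end{document}
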